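\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\bbC{\mathbb C}
\newcommand\Ups{\Upsilon}
\newcommand\setm{\smallsetminus}
\newcommand\inv{^{-1}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\gr{\operatorname{gr}}

\begin{document}

\title{Fundamental Groups of Gain Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gain signed graph with complex gains determines a hyperplane arrangement, and hence the fundamental group of a complement. We prove a splitting theorem, valid for all complex arrangements, which expresses this group as a fiber product whenever one hyperplane can be moved independently of the others. A second theorem handles one hyperplane that cannot be moved. It follows that the groups of large classes of gain signed graphs embed in products of pure braid groups, so they are torsion-free, linear, and residually torsion-free nilpotent. We also compute their lower central series.
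\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

The complement of an arrangement of complex hyperplanes has a cohomology ring that can be read from the intersection semilattice. Its fundamental group is much harder to understand. Two old questions ask whether that group is torsion-free and whether it is residually finite; see \cite{FR00} and the history in \cite{KS}.

The classical positive answers come from fibrations. Falk and Randell showed that the group of a fiber-type arrangement is an iterated semidirect product of free groups \cite{FR85} and is residually nilpotent \cite{FR88}. Cohen, Cohen, and Prassidis showed that it is linear, by mapping it to braid groups \cite{CCP}. Jambu and Papadima extended the semidirect product structure to hypersolvable arrangements \cite{JP}. In another direction, Oka and Sakamoto \cite{OS} and Fan \cite{Fan} split groups into direct products by moving one part of a plane curve away from the rest.

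Graphic arrangements are seldom fibered. Cohen and Falk embedded the groups of some of them in products of pure braid groups \cite{CF}, and Koberda and Suciu recently did so for all graphs \cite{KS}. The key step in \cite{KS} is that two nonadjacent vertices make the group a fiber product.

Anderson, Su, and Zaslavsky introduced gain signed graphs to describe arrangements whose hyperplanes have the forms $x_j=\pm x_i+c$ and $x_i=c$, and they determined the matroids of these arrangements \cite{ASZ}. Here we study the groups. Splitting at nonadjacent vertices no longer suffices, because a complete graph with signs and gains need not be fibered. We therefore split at a pair of \emph{hyperplanes} (Theorem \ref{T:split}). One of the two must satisfy a combinatorial condition, which we call mobility; nothing is assumed about the rest of the arrangement. We then show that a single immobile hyperplane contributes only a free group (Theorem \ref{T:rigid}). Together these give a structure theorem for general arrangements (Theorem \ref{T:main}), which covers both the fiber-type and the graphic ones. For gain signed graphs the main consequence is the following.

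\begin{thm}\label{T:intro}
Let $\Ups$ be a gain signed graph with complex gains. Suppose that each maximal set of pairwise adjacent vertices induces a subgraph with one of these properties.
\begin{enumerate}[{\rm(a)}]
\item No two links have the same endpoints. (Half edges are unrestricted.)
\item There are no half edges, and no link lies in two neutral triangles on the same three vertices.
\item There are no half edges, and the pairs of vertices joined by more than one link form a forest.
\end{enumerate}
Then the fundamental group of the complement of the arrangement of $\Ups$ embeds in a finite product of pure braid groups. In particular it is torsion-free, linear, residually finite, and residually torsion-free nilpotent.
\end{thm}

Graphs are the case of (a) in which all edges are positive links with gain $0$. Another consequence is that adding one arbitrary hyperplane to a fiber-type arrangement never creates torsion (Corollary \ref{C:addone}).

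The natural goal is to settle torsion and residual finiteness for every gain signed graph, and we fall short of it. In particular we do not treat the general Shi and Catalan arrangements. Example \ref{X:D3} shows that the splitting theorem is false without mobility.

\emph{Terminological note.} A mobile hyperplane might have been called ``loose'', but that word already names a kind of edge. Mobility is a property of a hyperplane together with a chosen coordinate direction.

\section{Technical introduction}\label{sec:tech}

An \emph{arrangement} $\cA$ is a finite set of affine hyperplanes in $\bbC^n$. We collect the notation first.

\begin{enumerate}[\qquad ]
\item $M(\cA)$: the complement of the union of the hyperplanes.
\item $G(\cA)$: the fundamental group of $M(\cA)$.
\item $\cA\setm p$: the arrangement with the hyperplane $p$ deleted.
\item \emph{Meridian}: a loop that runs once around the boundary of a small disk transverse to a hyperplane at a generic point.
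\item $P_U$: the pure braid group with strands indexed by $U$, that is, the fundamental group of the ordered configuration space $\Conf_U(\bbC)$.
\item \emph{Normally poly-free}: having a finite chain of normal subgroups, from the trivial subgroup to the whole group, with free quotients. This property passes to subgroups and finite products.
\end{enumerate}

We use two standard facts. Deleting hyperplanes gives a surjection of groups whose kernel is normally generated by their meridians. Also, the inclusion of a generic line into $M(\cA)$ is surjective on fundamental groups \cite{HL}.

\subsection{Stars}\label{sec:stars}\

Write a point of $\bbC^n$ as $(z,x)$ with $z\in\bbC^{n-1}$. A hyperplane of $\cA$ whose equation does not involve $x$ is a \emph{wall}. The walls form an arrangement $\cB$ in $\bbC^{n-1}$. The remaining hyperplanes form the \emph{star} $U$ of the coordinate $x$. Each $e\in U$ is the graph $x=f_e(z)$ of an affine function.

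For distinct $e,e'\in U$ let
$$h(e,e'):=\{z: f_e(z)=f_{e'}(z)\}.$$
This set is empty if $e$ and $e'$ are parallel; otherwise it is a hyperplane, the \emph{closing hyperplane} of the pair. The pair is \emph{closed} if $h(e,e')$ is empty or is a wall, and \emph{open} otherwise. A subset of $U$ is \emph{complete} if all its pairs are closed.

\begin{defn}[Mobility]\label{D:mobile}
A hyperplane $p\in U$ is \emph{mobile} if it satisfies two conditions.
\begin{enumerate}[\quad(M1)]
\item The nonempty sets $h(p,e)$, for $e\in U\setm p$, are distinct.
\item If $h(p,e)$ is a wall, then $\{p,e\}$ is the only pair with that closing hyperplane.
\end{enumerate}
The star is \emph{pliant} if every open pair has a mobile member. It is \emph{nearly pliant} if it is pliant or there is a $b\in U$ such that every open pair not containing $b$ has a mobile member.
\end{defn}

Deleting members of $U$ leaves the remaining mobile hyperplanes mobile. Hence it preserves both properties of the star.

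Given coordinates $x_1,\dots,x_n$, let $\cA_i$ consist of the hyperplanes that involve only $x_1,\dots,x_i$, and let $U_i$ be the star of $x_i$ in $\cA_i$. We call $\cA$ \emph{pliant} or \emph{nearly pliant} if, in some affine coordinates, every $U_i$ has that property. By a \emph{fiber-type} arrangement we mean one for which every $U_i$ is complete in suitable coordinates.

\subsection{Braids}\label{sec:braids}\

Fix a configuration $(y_e)_{e\in U}$ of distinct points in $\bbC$. Let $F$ be the fundamental group of the plane with these points removed, and let $N_e\subseteq F$ be the normal closure of a meridian of $y_e$.

Forgetting an additional point $x$ gives a bundle over $\Conf_U(\bbC)$ \cite{FN}, with the section $x=1+\sum_e|y_e|$. Thus $P_{U\cup x}=F\rtimes P_U$. The action of $P_U$ on $F$ sends each meridian to a conjugate of itself.

The \emph{push group} $\Pi_p$ is the kernel of $P_U\to P_{U\setm p}$. It is the fundamental group of the plane punctured at the points other than $y_p$, and it acts trivially on $F/N_p$ (see \cite{Birman}). A \emph{twist} of $p$ and $q$ is a meridian of the hyperplane $y_p=y_q$ in $P_U$. The twists of $p$ and $q$ are exactly the meridians of $y_q$ in $\Pi_p$. Their normal closure, whether taken in $\Pi_p$ or in $P_U$, is $\Pi_p\cap\Pi_q$.

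We need one result of Koberda and Suciu, in its simplest case.

\begin{lem}[{\cite[Proposition 3.1]{KS}}]\label{L:KS}
Let $\cA$ be the graphic arrangement of the complete graph on a set $V$ with one edge $pq$ removed. Forgetting $p$ and forgetting $q$ give an embedding $G(\cA)\to P_{V\setm p}\times P_{V\setm q}$.
\end{lem}

\subsection{Gain signed graphs}\label{sec:gsg}\

We take the definitions from \cite{ASZ}, with gains in the additive group of $\bbC$. A link with endpoints $v_i,v_j$ and sign $\epsilon$ gives a hyperplane $x_j=\epsilon x_i+c$, where $c$ is the gain up to sign. A half edge at $v_i$ gives a hyperplane $x_i=c$. We count a negative loop as a half edge. We discard positive loops, loose edges, and repeated hyperplanes. The group of the resulting arrangement is written $G(\Ups)$.

A triangle is \emph{neutral} if it is positive and has gain $0$. By \cite[Sections 3 and 10]{ASZ}, this holds exactly when its three hyperplanes share a subspace of codimension $2$. The star of a coordinate $x_i$ is the set of edges at $v_i$. Two links from $v_i$ to different vertices form a closed pair exactly when they lie in a neutral triangle.

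\section{Group: the kernel of a star}\label{sec:kernel}

Our first task is to express the part of $G(\cA)$ that belongs to a star as a quotient of a free group.

Let $\cB^*$ be the arrangement of all closing hyperplanes. Choose a generic base point $z_0$ and put $y_e=f_e(z_0)$. The map $z\mapsto(f_e(z))_{e\in U}$ induces a homomorphism $G(\cB^*)\to P_U$, whose image we call the \emph{monodromy group}. Let $K$ be the normal subgroup of the monodromy group generated by the images of the meridians of those closing hyperplanes that are not walls. Define
\begin{equation}\label{E:R}
R:=\text{the normal closure in $F$ of }\{\beta(g)g\inv:\beta\in K,\ g\in F\}.
\end{equation}
This subgroup is invariant under the monodromy group. It depends only on $U$ and on which pairs are closed.

The next lemma is a form of the Zariski--van Kampen theorem. Its algebraic step is also that of \cite[Lemma 4.1]{KS}.

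\begin{lem}\label{L:kernel}
We have $G(\cA)=(F/R)\rtimes G(\cB)$. For $e\in U$, the corresponding subgroup for $\cA\setm e$ is $RN_e/N_e\subseteq F/N_e$.
\end{lem}

\begin{proof}
Let $\hat\cB=\cB\cup\cB^*$ and $\hat\cA=\hat\cB\cup U$. Then $M(\hat\cA)\to M(\hat\cB)$ is a pullback of the bundle of Section \ref{sec:braids}. It has the section $\sigma(z)=1+\sum_e|f_e(z)|$, so $G(\hat\cA)=F\rtimes G(\hat\cB)$.

We obtain $G(\cA)$ by killing meridians of the hyperplanes in $\hat\cB\setm\cB$. The function $\sigma$ is continuous on all of $\bbC^{n-1}$ and its graph misses the star, so these meridians may be taken in the image of the section. In $G(\hat\cB)$ they normally generate the kernel of $G(\hat\cB)\to G(\cB)$, and the image of this kernel in $P_U$ is $K$. Killing it therefore leaves $(F/R)\rtimes G(\cB)$.

Deleting $e$ kills a meridian of $y_e$. Since $N_e$ is invariant under $P_U$, the normal closure of that meridian in $G(\cA)$ is the image of $N_e$. That gives the second statement.
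\end{proof}

The splitting at nonadjacent vertices in \cite{KS} extends at once to signs and gains.

\begin{prop}\label{P:vertices}
The group $G(\Ups)$ embeds in the product of the groups of the subgraphs induced by the maximal sets of pairwise adjacent vertices.
\end{prop}

\begin{proof}
Let $u$ and $w$ be nonadjacent. The star of $u$ and its closed pairs are the same in $\Ups$ as in $\Ups\setm w$. By Lemma \ref{L:kernel}, the map $G(\Ups)\to G(\Ups\setm w)$ is therefore injective on the kernel of $G(\Ups)\to G(\Ups\setm u)$. Thus $G(\Ups)$ embeds in $G(\Ups\setm u)\times G(\Ups\setm w)$. Now use induction on the number of vertices.
\end{proof}

\section{The line model}\label{sec:line}

We want to move one hyperplane of the star without changing $R$. This is easiest to do in a plane.

Restrict $z$ to a generic line through $z_0$. The members of $U$ become lines in $\bbC^2$ and the walls become vertical lines. The monodromy group and $K$ are unchanged, so $R$ is unchanged. A \emph{crossing} is a point where two or more members of $U$ meet. Two crossings have the same abscissa exactly when their closing hyperplanes are equal. We may discard any wall that contains no crossing. Call the result the \emph{line model} of the star.

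Over a small circle about the abscissa $c$, the monodromy is a product of full twists on disjoint disks, one disk for each crossing over $c$. We transport these to the base fiber along a path from $z_0$ and call them the \emph{local twists} of the crossings.

\begin{lem}\label{L:smallest}
The subgroup $R$ is the smallest normal subgroup of $F$ that
\begin{enumerate}[{\rm(i)}]
\item is invariant under the monodromy group, and
\item contains $\tau(g)g\inv$ for every $g\in F$ and for the local twist $\tau$ of every crossing that is not on a wall.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\tau_1\cdots\tau_r$ be the monodromy about an abscissa that has no wall. Choose a basis of $F$ in which each loop enters at most one of the twisting disks. For each basis element $g$, either every $\tau_j$ fixes $g$, or there is one index $i$ for which $T(g)=\tau_i(g)$ and the other $\tau_j$ fix $g$. Hence $T$ is congruent to the identity modulo a normal subgroup if and only if every $\tau_i$ is.

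It follows that $R$ satisfies (i) and (ii). Conversely, modulo a normal subgroup that satisfies (i) and (ii), every such $T$ and all its conjugates in the monodromy group are congruent to the identity. These generate $K$, so the subgroup contains $R$.
\end{proof}

The following proposition is the only place where mobility is used. The device of translating one component goes back at least to \cite{OS}.

\begin{prop}\label{P:move}
Let $p$ be mobile.
\begin{enumerate}[{\rm(I)}]
\item The subgroup $R$ is invariant under the push group $\Pi_p$.
\item There is an endomorphism $\varepsilon$ of $F$ such that $\varepsilon(N_p)=1$, $\varepsilon(R)\subseteq R$, $\varepsilon(N_e)\subseteq N_e$ for all $e$, and $\varepsilon(g)\equiv g$ modulo $N_p$ for all $g$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the line model. For $s\in\bbC$, replace $f_p$ by $f_p+s$. If $e$ is not parallel to $p$, the new line meets $e$ over an abscissa $t_e(s)$. The $t_e$ are distinct nonconstant affine functions of $s$.

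Let $\cC_s$ consist of the new star together with two kinds of wall. The \emph{fixed} walls are the original walls that contain a crossing not on $p$. The \emph{moving} walls are those at $t_e(s)$, for each $e$ such that $h(p,e)$ is a wall.

Let $S$ be the set of parameters $s$ that satisfy the following conditions.
\begin{enumerate}[\quad(1)]
\item $y_p+s\neq y_e$ for every $e\neq p$.
\item No crossing lies on $p$ and on two other members of $U$.
\item Each moving wall contains only its own crossing.
\item No crossing on $p$ lies on a fixed wall.
\end{enumerate}
The complement of $S$ is finite. By (M1) and (M2), $0\in S$ and $\cC_0$ is the line model. For $s\in S$, let $F_s$ and $R_s$ be the groups $F$ and $R$ of $\cC_s$.

\emph{Step 1. The subgroup $R_s\subseteq F_s$ is locally constant on $S$.}

Fix $s_0\in S$. Choose disjoint small disks $\Delta_i$, not containing $z_0$, about the abscissae of the crossings of $\cC_{s_0}$. Make them so small that over $\Delta_i$ the lines through each crossing stay inside one disk in the $x$-line. We require these disks to be disjoint and to miss the other lines.

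For $s$ near $s_0$ these properties persist, and every crossing lies over the interior of some $\Delta_i$. The monodromy along loops outside the $\Delta_i$ does not depend on $s$.

If $\Delta_i$ has a wall, then by (3) and (4) all crossings over $\Delta_i$ remain on one wall. If $\Delta_i$ has no wall, it acquires none, although the crossing on $p$, if there is one, may move to a different abscissa. By (2), each group of concurrent lines stays concurrent. So the local twists over $\Delta_i$ do not depend on $s$, and the monodromy of every loop in $\Delta_i$ is a product of their powers.

An automorphism that is congruent to the identity modulo a normal subgroup preserves that subgroup. Thus, in the presence of condition (ii) of Lemma \ref{L:smallest}, it suffices to impose condition (i) for loops outside the $\Delta_i$. Both conditions are then independent of $s$, which proves the claim.

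\emph{Step 2. Proof of \textup{(I)}.}

As $s$ runs around a loop in $S$, the point $y_p+s$ runs around a loop while the other points of the base fiber stay fixed. By Step 1, the resulting element of $\Pi_p$ preserves $R$. Every element of $\Pi_p$ arises in this way, because $S$ is obtained from the set defined by (1) by removing finitely many points.

\emph{Step 3. Proof of \textup{(II)}.}

Let $\cC'$ be the line model of $U\setm p$. Choose a disk $\Delta$ whose interior contains $z_0$ and all abscissae of crossings of $\cC'$. Choose a disk $D$ such that over $\Delta$ every line of $U\setm p$ lies in the interior of $\Delta\times D$. The inclusion of $M(\cC')\cap(\Delta\times D)$ in $M(\cC')$ is a homotopy equivalence.

For large $s\in S$, the line $p$ and the moving walls miss $\Delta\times D$. Therefore $M(\cC')\cap(\Delta\times D)\subseteq M(\cC_s)$. On the fiber over $z_0$ this inclusion gives a homomorphism $F/N_p\to F_s$ that sends meridians to meridians of the same lines. By Lemma \ref{L:kernel} it sends $RN_p/N_p$ into $R_s$.

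Transport this homomorphism along a path in $S$ from $s$ to $0$. Only $y_p$ moves along the path. After a conjugation to adjust the base point, we obtain a section $\iota:F/N_p\to F$ of the quotient map. It sends meridians to conjugates of the same meridians and, by Step 1, sends $RN_p/N_p$ into $R$. Let $\varepsilon$ be the quotient map $F\to F/N_p$ followed by $\iota$.
\end{proof}

\section{Group: splitting}\label{sec:split}

The meridians of the two hyperplanes of an open pair commute near a generic point of their intersection, provided no third hyperplane passes through it. When one of the two is mobile, much more is true.

\begin{lem}\label{L:law}
If $\{p,q\}$ is an open pair and $p$ is mobile, then $N_p\cap N_q\subseteq R$.
\end{lem}

\begin{proof}
By (M1), the crossing of $p$ and $q$ lies on no third member of $U$, so its local twist $\tau$ is a twist of $p$ and $q$. By Lemma \ref{L:smallest}, $\tau$ acts trivially on $F/R$. By Proposition \ref{P:move}(I), so does every conjugate of $\tau$ in $\Pi_p$. Hence $\Pi_p\cap\Pi_q$ acts trivially on $F/R$.

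Now consider the graphic arrangement of the complete graph on $U\cup x$ with the edge $pq$ removed, and apply Lemma \ref{L:kernel} to the star of $x$. Its monodromy group is $P_U$, and its group $K$ is $\Pi_p\cap\Pi_q$. Let $R_0$ be its subgroup \eqref{E:R}. We have just shown that $R_0\subseteq R$. By Lemma \ref{L:KS}, $F/R_0$ embeds in $F/N_p\times F/N_q$. Thus $N_p\cap N_q\subseteq R_0$.
\end{proof}

\begin{thm}[Splitting]\label{T:split}
Let $\cA$ be any complex arrangement. If $\{p,q\}$ is an open pair in a star of $\cA$ and $p$ is mobile, then the deletion maps give an isomorphism
$$G(\cA)\cong G(\cA\setm p)\times_{G(\cA\setm\{p,q\})}G(\cA\setm q).$$
\end{thm}

\begin{proof}
The kernel of $G(\cA)\to G(\cA\setm\{p,q\})$ is the product of the kernels of the two deletion maps. So the map to the fiber product is onto.

By Lemma \ref{L:kernel}, its kernel is $(RN_p\cap RN_q)/R$. Take an element of this kernel and represent it by $g\in N_p$. Write $g=rh$ with $r\in R$ and $h\in N_q$.

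Apply the endomorphism $\varepsilon$ of Proposition \ref{P:move}(II). Since $\varepsilon(g)=1$, we have $\varepsilon(h)=\varepsilon(r)\inv\in R$. Also $h\,\varepsilon(h)\inv$ lies in both $N_p$ and $N_q$, so it lies in $R$ by Lemma \ref{L:law}. Therefore $h\in R$, and $g\in R$.
\end{proof}

\section{Group: one immobile hyperplane}\label{sec:rigid}

Without mobility the group need not split. Nevertheless we can describe it when one hyperplane is responsible for all open pairs. The idea is to interchange the roles of that hyperplane and the coordinate $x$.

\begin{thm}\label{T:rigid}
Suppose that every open pair of the star $U$ contains $b$. Then $R\subseteq N_b$, and the kernel of $F/R\to F/N_b$ is a free group.
\end{thm}

\begin{proof}
A closing hyperplane that is not a wall belongs to only one pair. Indeed, if it belonged to both $\{b,e\}$ and $\{b,e'\}$, then $\{e,e'\}$ would be an open pair not containing $b$. Therefore $K$ is generated by twists involving $b$. In particular $K\subseteq\Pi_b$, so $R\subseteq N_b$.

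Let $X=\bbC\setm\{y_e:e\neq b\}$, so that $\Pi_b=\pi_1(X)$. The generators of $K$ are meridians of punctures of $X$. Let $\pi:Y\to X$ be the connected covering that belongs to the subgroup $K$, and put
$$\Omega:=\{(x,y)\in X\times Y: x\neq\pi(y)\}.$$
Projection to $y$ is a bundle with the usual section, and it shows that $\pi_1(\Omega)=F\rtimes K$.

Each generator of $K$ is freely homotopic in $Y$ to the boundary of a small punctured disk that $\pi$ maps homeomorphically. Fill in the centers of all these disks to obtain a surface $\bar Y$, and extend $\pi$ to a map $\bar Y\to\bbC$. Put
$$\bar\Omega:=\{(x,y)\in X\times\bar Y:x\neq\pi(y)\}.$$
The difference $\bar\Omega\setm\Omega$ is a closed submanifold of codimension $2$, with one component $X\times\{y\}$ for each filled point $y$. The meridians of these components are conjugate to the generators of the factor $K$. Hence $\pi_1(\bar\Omega)$ is the quotient of $F\rtimes K$ by the normal closure of $K$, which is $F/R$.

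Now project $\bar\Omega$ to $x$. A small motion of $x$ extends to an isotopy of $X$ supported in a disk. This isotopy lifts to $Y$ and is the identity near each filled point. Thus $\bar\Omega\to X$ is a bundle with fiber $\bar Y\setm\pi\inv(x)$. The fiber is a connected noncompact surface, so its fundamental group is free. Since $\pi_2(X)=0$, that group is the kernel of $\pi_1(\bar\Omega)\to\pi_1(X)$, which is the map $F/R\to F/N_b$.
\end{proof}

\section{Group: embedding and lower central series}\label{sec:main}

We can now take an arrangement apart one star at a time. If $C$ is a complete subset of the star $U_i$, the functions $x_i$ and $f_e$, for $e\in C$, take distinct values at each point of $M(\cA)$. They define a homomorphism $G(\cA)\to P_{C\cup x_i}$.

\begin{thm}[Structure]\label{T:main}
Let $\cA$ be a complex arrangement.
\begin{enumerate}[{\rm I.}]
\item If $\cA$ is pliant, then the homomorphism
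$$G(\cA)\to\prod_{i=1}^n\ \prod_C P_{C\cup x_i},$$
where $C$ runs over the maximal complete subsets of $U_i$, is injective. Consequently $G(\cA)$ is linear, residually finite, and residually torsion-free nilpotent.
\item If $\cA$ is nearly pliant, then $G(\cA)$ is normally poly-free. Consequently it is torsion-free and has finite cohomological dimension.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the size of the last star $U$.

Suppose some open pair $\{p,q\}$ of $U$ has a mobile member. By Theorem \ref{T:split}, $G(\cA)$ embeds in $G(\cA\setm p)\times G(\cA\setm q)$. Both smaller arrangements inherit the hypothesis, and a complete subset of a smaller star lies in a maximal complete subset of $U$. So both conclusions follow by induction.

Otherwise, in case I the star is complete, so $R=1$ and $G(\cA)=F\rtimes G(\cB)$. As $F$ embeds in $P_{U\cup x}$, the group $G(\cA)$ embeds in $P_{U\cup x}\times G(\cB)$. The induction hypothesis applies to $\cB$.

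In case II the star is either complete, which we have just treated, or all its open pairs contain one hyperplane $b$. The subgroups $N_b/R\subseteq F/R$ are normal in $G(\cA)$. The first is free by Theorem \ref{T:rigid}, and the quotient $F/N_b$ is free. The remaining quotient $G(\cB)$ is normally poly-free by induction.

The consequences in I hold because pure braid groups are linear \cite{Bigelow,Krammer} and residually torsion-free nilpotent \cite{FR88}, and finitely generated linear groups are residually finite. Those in II hold for every finite iterated extension of free groups.
\end{proof}

\begin{cor}\label{C:addone}
If an arbitrary hyperplane is added to a fiber-type arrangement, the group of the new arrangement is normally poly-free. The same holds if one arbitrary hyperplane is added to each of the stars $U_i$.
\end{cor}

\begin{proof}
Pairs of original hyperplanes in a star remain closed. So every open pair contains the hyperplane that was added to that star.
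\end{proof}

Let $\phi_k$ be the rank of the $k$-th quotient $\gr_kG(\cA)$ of the lower central series. The following formula contains those for fiber-type arrangements \cite{FR85} and for graphs \cite{LFS,KS}.

\begin{thm}\label{T:lcs}
Let $\cA$ be pliant, and let $\kappa_m$ be the total number of complete $m$-element subsets of the stars $U_1,\dots,U_n$. Then every $\gr_kG(\cA)$ is torsion-free, and
$$\prod_{k\geq1}(1-t^k)^{\phi_k}=\prod_{m\geq1}\ \prod_{j=1}^m(1-jt)^{(-1)^{m-j}\binom mj\kappa_m}.$$
\end{thm}

\begin{proof}
In Lemma \ref{L:kernel}, $G(\cB)$ acts trivially on the abelianization of $F/R$. By \cite[Theorem 3.1]{FR85}, the graded group of such a split extension is the direct sum of the graded groups of its two factors. So it suffices to treat one star.

The Lie ring $\gr(F/R)$ is a quotient of the free Lie ring on $U$, which is the direct sum of its components indexed by the set of generators that occur. An iterated commutator of meridians that involves both members of an open pair $\{p,q\}$ lies in $N_p\cap N_q$. By Lemma \ref{L:law}, the components whose index set is not complete therefore vanish in $\gr(F/R)$.

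For each complete set $C$, deleting the rest of the star maps $F/R$ onto the free group on $C$. These maps show that the sum of the remaining components embeds in $\gr(F/R)$.

Thus $\gr(F/R)$ is the direct sum of the components indexed by nonempty complete sets. For a free group of rank $j$, the product on the left side of the formula equals $1-jt$, by Witt's identity. Inclusion--exclusion over the subsets of each complete set finishes the proof.
\end{proof}

\section{The groups of gain signed graphs}\label{sec:gain}

It remains to recognize pliancy in a graph.

\begin{proof}[Proof of Theorem \ref{T:intro}]
By Proposition \ref{P:vertices} we may assume that $\Ups$ itself satisfies (a), (b), or (c). We show that every edge of every star is mobile, so that Theorem \ref{T:main}(I) applies.

In case (a), order the vertices arbitrarily and consider the star of $v$. Two half edges at $v$ are parallel. Links from $v$ to $u$ and to $w$ have a closing hyperplane that involves exactly $x_u$ and $x_w$, and no other pair does. The link from $v$ to $u$ forms closing hyperplanes $x_u=c$ with the half edges at $v$, and different half edges give different constants. So distinct nonparallel pairs have distinct closing hyperplanes.

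Now suppose there are no half edges. The closing hyperplane of links $vu$ and $vw$ involves exactly $x_u$ and $x_w$ if $u\neq w$, and only $x_u$ if $u=w$. Given one of the two links, it determines the other. Hence (M1) holds.

A wall is the hyperplane of a link $uw$. If it is the closing hyperplane of two pairs in the star of $v$, those pairs are disjoint by (M1). Then $uw$ lies in two neutral triangles on $\{u,v,w\}$, and $v$ is joined by more than one link to each of $u$ and $w$. The first conclusion is excluded in case (b). The second is excluded in case (c) if we order the vertices so that each has at most one earlier neighbor in the forest. Hence (M2) holds.
\end{proof}

When there are no half edges or multiple links we can identify the group exactly. A \emph{neutral clique} is a set $W$ of pairwise adjacent vertices all of whose triangles are neutral. After changing signs and translating coordinates, its arrangement is the braid arrangement, so its group is $P_W$.

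\begin{cor}\label{C:limit}
Suppose $\Ups$ has no half edges and no two links with the same endpoints. Then $G(\Ups)$ is the group of all tuples $(g_W)\in\prod_WP_W$, indexed by the neutral cliques, that are compatible under forgetting vertices.
\end{cor}

\begin{proof}
We use induction on the number of links. If every two links with a common endpoint lie in a neutral triangle, each component of $\Ups$ is a neutral clique and the statement is clear.

Otherwise, take links $p$ and $q$ at a vertex $v$ that lie in no neutral triangle together, and take $x_v$ as the last coordinate. The pair is open and, by the preceding proof, $p$ is mobile. No neutral clique contains both links. So the group of compatible tuples is the fiber product of the corresponding groups for $\Ups\setm p$ and $\Ups\setm q$ over the one for $\Ups\setm\{p,q\}$. By Theorem \ref{T:split}, $G(\Ups)$ has the same decomposition.
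\end{proof}

\begin{exam}[Linial Threshold Arrangement]\label{X:song}
The arrangement with hyperplanes $x_i+x_j=1$ for $i<j$, $x_i=0$, and $x_i=1$ was studied by Song \cite{Song} and is one of the examples listed in \cite[Section 10]{ASZ}. It satisfies Theorem \ref{T:intro}(a).

The star of the $i$-th vertex has two half edges and $i-1$ links, and its open pairs are the pairs of links. For $i\geq2$, each maximal complete set consists of one link and both half edges. So for $n\geq2$ the group embeds in a product of pure braid groups on at most four strands. Theorem \ref{T:lcs} gives
$$\prod_{k\geq1}(1-t^k)^{\phi_k}=(1-3t)^{\binom n2}(1-2t)^{\,n-\binom n2}.$$
\end{exam}

\begin{exam}[Mobility Cannot Be Omitted]\label{X:D3}
Take the six hyperplanes $x_j=\pm x_i$ in $\bbC^3$. In the star of $x_3$, the hyperplanes $p:x_3=x_1$ and $q:x_3=-x_1$ form an open pair. Both satisfy (M1). Neither satisfies (M2), because each of the walls $x_2=\pm x_1$ closes two pairs.

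This arrangement is isomorphic to the essential braid arrangement on four strands, with $p$ and $q$ corresponding to disjoint edges of the complete graph. By Lemma \ref{L:KS}, a braid that becomes trivial whenever one strand is forgotten lies in the kernels of both deletion maps. Nontrivial braids of this kind exist; one is an iterated commutator of the three generators of a push group. So the conclusion of Theorem \ref{T:split} fails.

The same pattern, a wall that closes two pairs, occurs throughout the Shi and Catalan arrangements. Theorem \ref{T:rigid} handles it when one hyperplane meets all the open pairs, as for the Shi arrangement on three vertices, whose last star has just one open pair. We leave open the case in which two or more immobile hyperplanes are needed.
\end{exam}

\section*{Data statement}

No data were produced or used in this work.

\end{document}
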